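# The Riemann Hypothesis for Goss $L$-functions of curves over $\mathbb F_2$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $X$ be any curve over $\mathbb F_2$ and let $\infty$ be a closed point of degree $d$. We determine, up to a bounded error, the valuations of the zeros of the Goss zeta function and of its twists by characters. The result holds for all $2$-adic exponents outside finitely many cosets of $\mathbb Z$, and in particular for every irrational exponent. It implies that, with finitely many exceptions, at most $d$ zeros share an absolute value. For $d=1$ this is Goss's Riemann Hypothesis, with no assumption that $X$ is ordinary. In genus zero the formula is exact for every exponent, and gives the Newton polygon of the zeta function of $\mathbb F_2[T]$ at every finite prime.

---

Sheats [Sh] proved that the zeros of the Goss zeta function of $\mathbb F_q[T]$ are simple and have distinct absolute values, completing work of Wan [Wan], Diaz-Vargas [D-V] and Poonen. Goss conjectured that for general curves and $L$-series all but finitely many zeros are determined by their absolute values [Gos2, Conjecture 5]. He later found that trivial zeros obstruct this when, for example, $\infty$ is not rational [Gos3]. Böckle [Bö] settled one supersingular curve over $\mathbb F_2$, and Qiu [Qiu] treated further rings of class number one.

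The closest earlier work is that of Kramer-Miller and Upton [KU]. They treat the zeta function of an ordinary curve and leave the non-ordinary case open. Here we remove the hypothesis of ordinarity over $\mathbb F_2$, for all exponents outside finitely many cosets of $\mathbb Z$. We also allow any character and any degree of $\infty$. The main point is that the coefficients which control the Newton polygon are sums of theta functions. These are evaluated at a point of the Jacobian built from the digits of the exponent. If such a sum vanishes, then the digits are eventually periodic with bounded period.

Section 1 states the Riemann Hypothesis, Theorem 1.1, and the formula for the valuations, Theorem 1.2. Section 2 deduces the first from the second. Theorem 1.2 is proved in Sections 3 through 7.

## 1. Main Results

Let $\mathbb N=\{0,1,2,\dots\}$. Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over $\mathbb F_2$, with function field $K$. Fix a closed point $\infty$ of degree $d$, set $r:=2^d$, and let $A$ be the ring of functions regular away from $\infty$. Choose a uniformizer $\pi\in K$ at $\infty$. Let $v$ be the valuation of $K_\infty=\mathbb F_r((\pi))$, and let $\Omega$ be the completion of an algebraic closure of $K_\infty$.

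Each $f\in K^*$ factors as $\operatorname{sgn}(f)\,\pi^{v(f)}\langle f\rangle$, where $\operatorname{sgn}(f)\in\mathbb F_r^*$ and $\langle f\rangle$ is a $1$-unit. For an ideal $\mathfrak a$ with $\mathfrak a^k=(f)$, let $\langle\mathfrak a\rangle$ be the unique $1$-unit of $\Omega$ whose $k$-th power is $\langle f\rangle$.

Let $\chi$ be a ray class character with values in $\overline{\mathbb F}_2^{\,*}$, possibly ramified at $\infty$. Extend it by zero to the ideals not prime to its modulus $\mathfrak m\subseteq A$. Such a character is tame. Also, every character of $\mathbb F_{2^k}^*$ is the product of a nonempty set of field embeddings. Hence for $f$ prime to $\mathfrak m$,
$$\chi((f))=\operatorname{sgn}(f)^w\prod_{R\in\mathcal E}f(R).\tag{1.1}$$
Here $1\le w\le r-1$, and $\mathcal E$ is a set of distinct geometric points whose images are exactly the primes dividing $\mathfrak m$. Put $e:=|\mathcal E|$.

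For $y\in\mathbb Z_2$ the Goss $L$-function is
$$L(x,-y):=\sum_{\mathfrak a}\chi(\mathfrak a)\langle\mathfrak a\rangle^{y}x^{-\deg\mathfrak a}=\sum_{N\ge0}c_N(y)\,x^{-N}.$$
It is entire in $x^{-1}$ [Gos1, Chapter 8]. The zeta function is the case $\chi=1$, $\mathfrak m=A$. The values $\chi(\mathfrak a)$ and $\langle\mathfrak a\rangle$ generate a finite extension $K_\chi$ of $K_\infty$. Zeros are always counted with multiplicity.

**Theorem 1.1.** *There is an odd integer $m$, depending only on $X$, $\infty$ and $\chi$, with the following property. If $y\in\mathbb Z_2$ and $my\notin\mathbb Z$, then for every sufficiently large $\sigma$ at most $d$ zeros of $L(x,-y)$ have valuation $\sigma$. In particular, if $d=1$ then all but finitely many zeros are simple, lie in $K_\chi$, and are determined by their absolute values.*

*If $g\le1$, this holds for every $y\in\mathbb Z_2$. If $g=0$, it holds for every $\sigma>0$.*

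To describe the valuations, write $y$ as a sum of distinct powers of $2$ and call these powers the *digits* of $y$. The *class* of the digit $2^i$ is $i \bmod d$. As in [Sh], let $\tau_{h,1}<\tau_{h,2}<\cdots$ be the digits of class $h$.

Call $u=(u_0,\dots,u_{d-1})\in\mathbb N^d$ *valid* if $\sum u_h2^h\equiv w\pmod{r-1}$ and, for each $h$, there are at least $u_h-1$ digits of class $h$. Set
$$|u|:=\sum_hu_h,\qquad wt(u):=\sum_h\ \sum_{1\le i<u_h}(u_h-i)\,\tau_{h,i}.$$
Let $\alpha_1\le\alpha_2\le\cdots$ be the positive slopes of the lower convex hull of the points $(|u|,wt(u))$, for $u$ valid. Each slope is repeated according to the horizontal length of its side. When $d=1$, the number $\alpha_n$ is the sum of the $n$ smallest digits of $y$.

Let $s(w)$ be the number of ones in the binary expansion of $w$, and set
$$n_0:=g+e+s(w)-1.$$
List the zeros $x_1,x_2,\dots$ of $L(x,-y)$ by nondecreasing valuation.

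**Theorem 1.2.** *There is an odd integer $m$, depending only on $X$, $\infty$ and $\chi$, for which the following hold. In (a) and (b), assume that $my\notin\mathbb Z$, or that $g=1$ and $y\notin\mathbb N$.*

*(a) There are infinitely many zeros, and $v(x_{n_0+n})=\alpha_n+O(1)$ as $n\to\infty$.*

*(b) If $d=1$, then $v(x_{n_0+n})=\alpha_n$ for all large $n$.*

*(c) If $g=0$, then for every $y$ exactly $n_0$ zeros are units, and the valuations of the others are exactly the $\alpha_n$.*

Part (c) also covers the interpolations of the zeta function of $\mathbb F_2[T]$ at finite primes. Primes of degree one are treated in [DP], and [Tha] contains results and conjectures in degree two.

**Corollary 1.3.** *Let $\pi\in\mathbb F_2[T]$ be irreducible of degree $d$, and form $\operatorname{sgn}$ and $\langle\cdot\rangle$ in the completion at $\pi$. For every $w$ and $y$, the series*
$$\sum_{a\in\mathbb F_2[T],\ \pi\nmid a}\operatorname{sgn}(a)^w\langle a\rangle^yx^{-\deg a}$$
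*has $s(w)$ zeros of valuation $0$. Its other zeros have valuations $\alpha_1,\alpha_2,\dots$.*

**Example.** Take $X=\mathbb P^1$, let $\infty$ be the zero of $\pi=T^2+T+1$, and consider the zeta function. For $y=1+4+16+\cdots$ the slopes $\alpha_n$ begin $6,\frac{21}2,\frac{21}2$, and single and double slopes alternate thereafter. So the bound $d=2$ is attained infinitely often.

The cited version of [KU, Theorem 1.5] gives every positive slope multiplicity exactly $d$. The example shows that this needs correction for $d>1$. The case $y=5$ can be checked by hand. There $L=1+c_1x^{-1}+c_2x^{-2}$, where $c_1$ is a unit and
$$c_2=(T+T^4)(T+\omega)(T^4+\omega),\qquad \omega=\operatorname{sgn}(T).$$
The slopes are $0$ and $6$. Our proofs do not use [KU].

We fall short of the full conjecture in two ways. For $g\ge2$ we do not treat the exponents with $my\in\mathbb Z$. We also prove nothing for $q>2$, since the determinant in Lemma 3.2 is special to $\mathbb F_2$.

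The proof of Theorem 1.2 runs as follows. Section 3 expands $c_N(y)$ and writes certain subsums as sums of determinants, one for each ideal class. Section 4 shows that at the relevant vertices all other terms are much smaller. Sections 5 and 6 bound the cancellation among the determinants. Section 7 combines these estimates.

## 2. Proof of Theorem 1.1

We use Theorem 1.2 together with Proposition 4.3, which states that $\alpha_{n+d}\ge\frac65\alpha_n$.

**Proof** (of Theorem 1.1). Under the hypotheses of Theorem 1.2(a),
$$v(x_{n_0+n+d})-v(x_{n_0+n})\ge\tfrac15\alpha_n-O(1).$$
This is positive for large $n$, so far out no $d+1$ zeros have the same valuation. If $g=0$, Theorem 1.2(c) gives the same inequality for every $y$ and $n$, without the error term. If $y\in\mathbb N$, then $L(x,-y)$ is a polynomial in $x^{-1}$ by Lemma 3.3, which disposes of the remaining exponents for $g=1$. Finally, a side of horizontal length one in the Newton polygon corresponds to a simple zero in $K_\chi$. ∎

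**Proof** (of Corollary 1.3). Take $X=\mathbb P^1$, let $\infty$ be the zero of $\pi$, and let $\mathfrak m$ be the pole of $T$. The ideals of $A$ prime to $\mathfrak m$ are the ideals $(a)\mathfrak m^{\deg a}$, for polynomials $a$ with $\pi\nmid a$. Such an ideal has degree $\deg a$. Since $(\pi)=\mathfrak m^{-d}$, we have $\langle\mathfrak m\rangle=1$. The character sending $(a)\mathfrak m^{\deg a}$ to $\operatorname{sgn}(a)^w$ satisfies (1.1) with $e=1$. Now apply Theorem 1.2(c). ∎

## 3. Notation and definitions

Let $S$ be a finite set of digits. Write $y_S$ for its sum, and let $\Gamma(S)\in\mathbb N^d$ count its members by class. Take the representative of $w-y_S$ modulo $r-1$ in $[1,r-1]$, and let $b(S)\in\{0,1\}^d\setminus\{0\}$ be its binary expansion. Then
$$u(S):=\Gamma(S)+b(S)$$
is valid. It depends only on $\Gamma(S)$, and the same recipe applies to any vector of $\mathbb N^d$.

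**Lemma 3.1.** *(a) Adjoin to $S$ a digit of class $h$. If $b_h(S)=1$ and $b(S)$ has another nonzero entry, then $u(S)$ is unchanged and $b_h$ becomes $0$. Otherwise $|u(S)|$ increases by at least $1$ and at most $d$.*

*(b) If $\Gamma(S')\le\Gamma(S)+(1,\dots,1)$ in each coordinate, then $|u(S')|\le|u(S)|+d$.*

**Proof.** In (a) we subtract $2^h$ from $b$, borrowing cyclically. The first case is clear. If $b_h=0$, the borrow travels $j$ places with $1\le j<d$, and $|b|$ increases by $j-1$. If $b_h$ is the only nonzero entry, then $b$ becomes $(1,\dots,1)$. This proves (a), and shows that $|u|$ is monotone in $\Gamma$. Adding $(1,\dots,1)$ to $\Gamma$ does not change $b$, which gives (b). ∎

An *assignment* is a function $\iota$ from the digits to $\mathbb N$ with finite support $S_\iota$. Its weight is $wt(\iota):=\sum_a\iota(a)\,a$. A *collision* is a pair of digits of the same class with the same positive value. Define
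$$\delta(\iota):=\begin{cases}1+\#\{\text{positive values of }\iota\}&\text{if }d=1,\\ |u(S_\iota)|-\#\{\text{classes containing a collision}\}&\text{if }d\ge2.\end{cases}$$

Let $wt(S)$ be the least weight of an assignment with support $S$ and no collision. It is attained by giving the members of each class, in decreasing order, the values $1,2,3,\dots$. Since $\Gamma_h(S)\ge u_h(S)-1$, we have
$$wt(S)\ge wt(u(S)).\tag{3.1}$$
Call $S$ *initial* if it meets each class in an initial segment. For a valid $u\ne0$, put $S(u):=\{\tau_{h,i}:i<u_h\}$. Then $u(S(u))=u$ and $wt(S(u))=wt(u)$.

**Lemma 3.2.** *Let $V$ be an $\mathbb F_2$-space with basis $f^1,\dots,f^n$, and let $\lambda_1,\dots,\lambda_k:V\to\Omega$ be additive. Then $\sum_{f\in V}\prod_j\lambda_j(f)$ is $0$ if $k<n$, and is $\det(\lambda_j(f^i))$ if $k=n$.*

**Proof.** Expand the product in the coordinates of $f$. A monomial sums to $1$ if it involves every coordinate, and to $0$ otherwise. ∎

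Choose in each ideal class $c$ an ideal $\mathfrak b_c$ prime to $\mathfrak m$, with divisor $B_c$. Fix $\epsilon$ with $0<\epsilon\le\frac12$ and $v(\langle\mathfrak b_c\rangle-1)\ge\epsilon$ for all $c$.

Given $N$, sums over $c$ run over the classes with $\deg\mathfrak b_c\equiv N\pmod d$. Put
$$l_c:=(N-\deg\mathfrak b_c)/d,\qquad V_c:=H^0(X,B_c+l_c\infty).$$
By Riemann–Roch, $\dim V_c\ge N+1-g$. For $f\in V_c$ write $\pi^{l_c}f=\sum_{i\ge0}f_i\pi^i$. The ideals of degree $N$ in the class $c$ are the $f\mathfrak b_c$ with $f\in V_c$ and $f_0\ne0$. Each occurs once, and $f_0=\operatorname{sgn}(f)$.

**Lemma 3.3.** *There are constants $M_{c,N}(\iota)\in\overline{\mathbb F}_2$ such that*
$$c_N(y)=\sum_c\chi(\mathfrak b_c)\langle\mathfrak b_c\rangle^y\sum_\iota M_{c,N}(\iota)\,\pi^{wt(\iota)}.\tag{3.2}$$
*They vanish unless $N+1-g-e\le\delta(\iota)$. The same formula gives $c_N(y_S)$, if $y$ is replaced by $y_S$ and $\iota$ is restricted by $S_\iota\subseteq S$.*

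**Proof.** For a digit $a$ we have $\langle f\rangle^a=\sum_i(f_i/f_0)^a\pi^{ia}$. Multiply over the digits and use (1.1). This gives (3.2) with
$$M_{c,N}(\iota)=\sum_{f\in V_c}\ \prod_{R\in\mathcal E}f(R)\prod_{h:\ b_h(S_\iota)=1}f_0^{2^h}\prod_{a\in S_\iota}f_{\iota(a)}^{\,a}.$$
The $f$ with $f_0=0$ contribute nothing, because $b(S_\iota)\ne0$.

The summand is a product of $e+|u(S_\iota)|$ additive functions of $f$. Two colliding digits give equal factors, whose product is again additive. When $d=1$, all the digits with a given value $i$ together give the single factor $f_i$. So the summand is a product of $e+\delta(\iota)$ additive functions, and Lemma 3.2 applies. ∎

Let $F$ denote the Frobenius morphism over $\mathbb F_2$, and let $P\in X(\Omega)$ be the point given by $K\subset\Omega$. Then $f(F^iP)=f^{2^i}$. Let $\infty_0$ be the reduction of $P$ and put $\infty_h:=F^h\infty_0$. The point $F^iP$ lies in the residue disc of $\infty_i$, where its coordinate is $\pi^{2^i}$.

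To $S$ we attach $n=|u(S)|$ points $Q_1,\dots,Q_n$. They are the $F^iP$ with $2^i\in S$, together with the $\infty_h$ with $b_h(S)=1$. Exactly $u_h(S)$ of them lie in the disc of $\infty_h$.

Suppose $n\ge g$ and put $N=n+g+e-1$. Then $\dim V_c=n+e$, and Lemma 3.2 gives
$$c_N(y_S)=\sum_c\chi(\mathfrak b_c)\langle\mathfrak b_c\rangle^{y_S}D_{c,N}(Q_1,\dots,Q_n).\tag{3.3}$$
Here $D_{c,N}$ is the determinant on $V_c$ of the functionals $f\mapsto f(R)$, for $R\in\mathcal E$, and $f\mapsto(\pi^{l_c}f)(Q_j)$. For $\mathbb F_2[T]$ it is a Vandermonde determinant; compare Pink's product formula in [Tha].

## 4. Some preliminary results on optimal vectors

For $\sigma>0$ put $\phi_\sigma(u):=wt(u)-\sigma|u|$. Call a valid $u$ *optimal* for $\sigma$ if it minimizes $\phi_\sigma$. Optimal vectors exist because weights grow faster than linearly. They are nonzero because $b(\emptyset)$ has weight $0$. If $\sigma$ is not one of the $\alpha_n$, then an optimal $u$ satisfies
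$$|u|=s(w)+\#\{n:\alpha_n<\sigma\}.\tag{4.8}$$

Except in Proposition 4.3, we assume in this section that $d\ge2$. The first lemma uses the lattice basis of [Sh, Lemma 3.4] and a standard submodularity argument. Submodularity is used for a related problem in [LH].

**Lemma 4.1.** *Let $0<C<\sigma$, and suppose that no $\alpha_n$ is within $C$ of $\sigma$. If $u$ is optimal and $u'\ne u$ is valid, then $\phi_\sigma(u')\ge\phi_\sigma(u)+C$.*

**Proof.** The vector $u$ is also optimal for $\sigma\pm C$. This proves the claim when $|u'|\ne|u|$.

Suppose $|u'|=|u|$. Define $E:\mathbb Z^d\to\mathbb Z^d$ by $(Ea)_h=2a_h-a_{h-1}$, with indices modulo $d$. Its image is the lattice of vectors $k$ with $\sum k_h2^h\equiv0\pmod{r-1}$. So $u'=u+Ea$, where $a\neq0$ and $\sum a_h=0$.

Split $a=a^+-a^-$ into its positive and negative parts, and put $u^\pm:=u\pm Ea^\pm$. Then $u^++u^-=u+u'$ and $|u^\pm|\ne|u|$. Checking the four sign patterns of $(a_h,a_{h-1})$ shows that $u_h^\pm$ lies between $u_h$ and $u'_h$. Hence $u^\pm$ are valid. Since $wt$ is a sum of convex functions of the separate coordinates,
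$$\phi_\sigma(u)+\phi_\sigma(u')\ge\phi_\sigma(u^+)+\phi_\sigma(u^-)\ge2\phi_\sigma(u)+2C.\qquad∎$$

**Lemma 4.2.** *Let $u$ be optimal for $\sigma$. Let $S$ consist of $S(u)$ and all digits less than $\frac35\sigma$. Then $S$ is initial, $u(S)=u$, and no member of $S$ exceeds $d\sigma$.*

**Proof.** Clearly $S$ is initial. By (3.1), $S(u)$ minimizes $wt(S')-\sigma|u(S')|$ over all finite sets $S'$ of digits. Removing a digit $a$ lowers $wt$ by at least $a$ and lowers $|u|$ by at most $d$. So $a\le d\sigma$ for all $a\in S(u)$.

Adjoining to an initial set the next digit $\tau_{h,i}$ of some class raises $wt$ by
$$\tau_{h,1}+\dots+\tau_{h,i}\le\tfrac43\tau_{h,i}.$$
For digits below $\frac35\sigma$, one such step costs less than $\frac45\sigma$. Two steps in the same class cost less than $\frac43\cdot\frac54\cdot\frac35\sigma=\sigma$.

By Lemma 3.1(a), two steps in one class increase $|u|$, and so does one step in a class with $b_h=0$. Hence $S\setminus S(u)$ has at most one digit in each class, and only in classes with $b_h(S(u))=1$. If it met all of those classes, then $|u|$ would increase by $d$ at a cost less than $d\sigma$, which is impossible. So it misses one of them, and $u(S)=u$. ∎

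**Proposition 4.3.** *For every $d\ge1$ we have $\alpha_{n+d}\ge\frac65\alpha_n$ whenever $\alpha_{n+d}$ exists.*

**Proof.** If $d=1$ then $\alpha_{n+1}>2\alpha_n$. Let $d\ge2$, put $\sigma=\alpha_n$ and $\sigma'=\alpha_{n+d}$, and suppose $\sigma'<\frac65\sigma$. The outer endpoints of the sides with these slopes give vectors $u$ and $u'$, optimal for $\sigma$ and $\sigma'$, with $|u'|\ge|u|+d+1$.

Let $S$ and $S'$ be the corresponding sets of Lemma 4.2. Then $S'\setminus S$ lies in $[\frac35\sigma,d\sigma']$. The ratio of these endpoints is less than $2d\le r$, so the interval contains at most one digit of each class. This contradicts Lemma 3.1(b). ∎

**Proposition 4.4.** *Let $\sigma$, $C$ and $u$ be as in Lemma 4.1, and let $S$ be as in Lemma 4.2. For every assignment $\iota$ and every integer $n\le\delta(\iota)$,*
$$wt(\iota)-\sigma n\ge\phi_\sigma(u).$$
*The two sides differ by at least $\min\{C,\sigma/15\}$, unless $n=|u|$ and $S_\iota\subseteq S$.*

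**Proof.** Lowering $n$ by one raises the left side by $\sigma$, so we may take $n=\delta(\iota)$.

First suppose $\iota$ has no collision. By (3.1) the left side is at least $\phi_\sigma(u(S_\iota))$. By Lemma 4.1 we may assume $u(S_\iota)=u$, and then $n=|u|$. Suppose $S_\iota$ contains a digit $a\notin S$, of class $h$. In that class $S_\iota$ has either $u_h$ or $u_h-1$ members, and the largest is at least $a$. In the first case $wt(\iota)\ge wt(u)+a$. In the second case $wt(\iota)\ge wt(u)+a-\tau_{h,u_h-1}$. Either way the excess is at least $a/2\ge\frac3{10}\sigma$.

Now suppose $\iota$ has a collision. We alter $\iota$ so as to lower $wt(\iota)-\sigma\delta(\iota)$ by at least $\sigma/15$. If $S_\iota$ contains a digit larger than $(d+\frac1{10})\sigma$, remove it. This lowers $\delta$ by at most $d$, so the required drop occurs.

Otherwise choose a class with a collision, and give the members of $S_\iota$ in that class, in decreasing order, the values $1,2,3,\dots$. This raises $\delta$ by $1$. It raises the weight by at most
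$$\Big(d+\frac1{10}\Big)\sigma\sum_{k\ge1}kr^{-k}=\Big(d+\frac1{10}\Big)\frac{r\,\sigma}{(r-1)^2}\le\frac{14}{15}\sigma.$$
After finitely many alterations no collision remains, and the first case applies. ∎

## 5. If $z(y)$ lies on a given subvariety then the digits of $y$ are periodic

Assume $g\ge1$, and let $J$ be the Jacobian of $X$. Let $\hat J\subset J(\Omega)$ be the group of points that reduce to $0$. Frobenius contracts $\hat J$, so $\mathbb Z[[F]]$ acts on $\hat J$ by continuous maps.

Put $K':=K\mathbb F_r\subset K_\infty$ and $\xi:=[P-\infty_0]\in J(K')$. For $y=\sum\varepsilon_i2^i$ with $\varepsilon_i\in\{0,1\}$, define
$$z(y):=\sum_{i\ge0}\varepsilon_iF^i\xi\in J(K_\infty).$$
The descent in the next proof follows the pattern of Abramovich and Voloch [AV]. Expansions in powers of Frobenius also occur in [MS].

**Proposition 5.1.** *Let $Z\subsetneq J$ be a closed subset defined over $\overline{\mathbb F}_2$. There is an odd integer $m$ such that $z(y)\in Z$ implies $my\in\mathbb Z$. If $g=1$, then $z(y)\in Z$ implies $y=0$.*

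**Proof.** If $y\ne0$, the first nonzero term of $z(y)$ dominates. So $z(y)$ is a nonzero point of $\hat J$, and is not defined over $\overline{\mathbb F}_2$. This settles the case $g=1$.

In general, enlarge $Z$ so that it is defined over $\mathbb F_r$, and suppose $z:=z(y)\in Z$. Write
$$z=\xi_n+F^nz_n,\qquad \xi_n:=\sum_{i<n}\varepsilon_iF^i\xi,\qquad z_n:=\sum_{i\ge0}\varepsilon_{n+i}F^i\xi.$$
Let $Y\subseteq Z_{K'}$ be the Zariski closure of $z$ over $K'$. Let $O\subset K'$ be the local ring at $\infty_0$. Let $\mathcal Y$ be the scheme-theoretic closure of $Y$ in $J_O$, and let $Y_0\subset J_{\mathbb F_r}$ be its special fibre.

*Step 1: $Y=z+Y_0$ over $K_\infty$.* The elements $1,\pi,\dots,\pi^{2^n-1}$ are a basis of $K'$ over $K'^{2^n}$, and also of $K_\infty$ over $K_\infty^{2^n}$. The point $F^nz_n$ has coordinates in $K_\infty^{2^n}$. So its ideal over $K'$ is generated by polynomials over $K'^{2^n}$. In other words, $Y-\xi_n$ descends to $K'^{2^n}$.

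Since $O$ is flat over $O^{2^n}$, the closure $\mathcal Y-\xi_n$ descends to $O^{2^n}$. The map $O^{2^n}\to O/\pi^{2^n}$ factors through $\mathbb F_r$. Hence, modulo $\pi^{2^n}$, the scheme $\mathcal Y-\xi_n$ is the constant scheme given by its special fibre. That fibre is $Y_0$, because $\xi_n$ reduces to $0$. Also $z\equiv\xi_n\pmod{\pi^{2^n}}$. Thus $\mathcal Y$ and $z+Y_0$ agree modulo every power of $\pi$. As $J$ is projective, they agree over $\mathbb F_r[[\pi]]$.

*Step 2: a quotient of $J$ taken from a finite list.* Let $G$ be the reduced stabilizer of $Y_0$. By Step 1 it stabilizes $Y$. So the set
$$Z^*:=\bigcap_{a\in G(\overline{\mathbb F}_2)}(Z-a)$$
contains $Y$ and is nonempty. Let $B$ be the reduced stabilizer of $Z^*$. Then $G\subseteq B\ne J$, and $B$ is defined over $\mathbb F_r$.

The group $B$ is the intersection of the sets $Z^*-a$ for $a\in Z^*(\overline{\mathbb F}_2)$, so it is an intersection of translates of $Z$. In a fixed projective embedding, all translates of $Z$ are cut out by forms of bounded degree. By Bézout's inequality [Ful, Example 12.3.1], the number and the degrees of the components of $B$ are bounded in terms of $Z$. An abelian variety has only finitely many abelian subvarieties of bounded degree, since they form a bounded family and are rigid. So $B$ lies in a finite list that does not depend on $y$. Let $\varphi:J\to J':=J/B$ be the quotient map. It is nonzero.

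*Step 3: the points $p_i:=\varphi(z_{di})$ repeat with bounded period.* Let $\gamma$ be an automorphism of $\overline{K_\infty}$ over $K'$. It preserves $Y$ and $Y_0$, so Step 1 gives $\gamma z-z\in G$. Hence $\varphi(z)$ is purely inseparable over $K'$. Since $K_\infty/K'$ is separable, $p_0\in J'(K')$.

Let $\Phi$ be the Frobenius of $J'$ over $\mathbb F_r$. Then
$$p_i=\varphi(\eta_i)+\Phi p_{i+1},\qquad\eta_i:=\sum_{h<d}\varepsilon_{di+h}F^h\xi .$$
By separability and induction, every $p_i$ lies in $J'(K')$.

Let $\|\cdot\|^2$ be the canonical height on $J'(K')$ attached to a symmetric ample line bundle over $\mathbb F_r$. It satisfies $\|\Phi p\|=\sqrt r\,\|p\|$, and only finitely many points have bounded height. There are at most $r$ possibilities for $\eta_i$. Therefore
$$\|p_{i+1}\|\le(\|p_i\|+C_1)/\sqrt r,$$
with $C_1$ independent of $y$. So for large $i$ the $p_i$ lie in a finite set whose size is at most a number $M$ independent of $y$. Choose $i<i'\le i+M$ with $p_i=p_{i'}$.

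*Step 4: the digits repeat.* Put $U:=\sum_j(\varepsilon_{di+j}-\varepsilon_{di'+j})F^j\in\mathbb Z[[F]]$, so that $\varphi(U\xi)=0$. This is an identity of power series in $\pi$ over $\mathbb F_r$. Substituting for $\pi$ gives $\varphi(U[Q-\infty_0])=0$ for every $Q$ in the residue disc of $\infty_0$. The map $X^g\to J$ is generically étale, so the sums of $g$ such points $[Q-\infty_0]$ include a nonempty open subset of $\hat J$.

Suppose $U\ne0$. Then $U$ is a power of $F$ times a unit of $\mathbb Z[[F]]$, so it is a homeomorphism of $\hat J$. Thus $\varphi$ vanishes on a nonempty open subset of $J(\Omega)$. Such a subset is Zariski dense, which contradicts $\varphi\ne0$.

Hence $U=0$, and the sequence $(\varepsilon_j)$ is eventually periodic with period dividing $d\cdot M!$. We may take $m=r^{M!}-1$. ∎

## 6. The determinants do not cancel

**Lemma 6.1.** *Let $k=\overline{\mathbb F}_2$ and let $H$ be a positive integer. Let $E_c$ be pairwise inequivalent divisors on $J_k$ with $HE_c=\operatorname{div}\rho_c$. Then any choice of roots $\rho_c^{1/H}$ is linearly independent over $k(J)$.*

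**Proof.** Write the group generated by the classes of the $E_c$ as a direct sum of cyclic groups. Let these be generated by divisors $G_i$ of prime power orders $n_i$, and let $n_iG_i=\operatorname{div}\psi_i$. Up to factors in $k(J)^*$, the $\rho_c^{1/H}$ are distinct monomials $\prod\psi_i^{a_i/n_i}$ with $0\le a_i<n_i$. So it suffices to show that the $\psi_i^{1/n_i}$ generate an extension of degree $\prod n_i$.

For the odd $n_i$ this is Kummer theory. Indeed, a nontrivial monomial has nonzero divisor class, and so is not in $k(J)$.

For the even $n_i$, the forms $d\psi_i/\psi_i$ are regular, hence translation invariant. An $\mathbb F_2$-linear relation among them would make a product of the $\psi_i$ a square. The corresponding sum of the $(n_i/2)G_i$ would then be principal, which is false. The forms are fixed by the Cartier operator, so they are also independent over $k$. Being invariant, they are independent over $k(J)$. Thus these $\psi_i$ are $2$-independent, and their roots generate an extension of the required degree. The odd and even parts have coprime degrees, which finishes the proof. ∎

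**Proposition 6.2.** *There is an odd integer $m$, depending only on $X$, $\infty$ and $\chi$, with the following property. Suppose that $my\notin\mathbb Z$, or that $g=1$ and $y\notin\mathbb N$. Then there are a constant $C_0$ and a finite set $S_1$ of digits such that*
$$v(c_N(y_S))\le wt(u(S))+C_0,\qquad N=|u(S)|+g+e-1,$$
*for every initial set $S\supseteq S_1$. If $g=0$, then $v(c_N(y_S))=wt(u(S))$ for every $y$ and every initial $S$.*

**Proof.** Fix a finite field $\mathbb F$ over which the $\infty_h$ and the points of $\mathcal E$ are rational. Let $u=u(S)$ and $n=|u|$. We may assume $n\ge g$. Say that $Q_j$ lies in the disc of $\infty_{h(j)}$.

For the moment let $Q=(Q_1,\dots,Q_n)$ vary over $X^n$. Define
$$\beta(Q):=\sum_j[Q_j-\infty_{h(j)}]\in J,\qquad \Lambda_c:=B_c+l_c\infty-\sum_{R\in\mathcal E}R.$$
The divisor $\Lambda_c-\sum u_h\infty_h$ has degree $g-1$. Let $\Theta_c\subset J$ be the corresponding theta divisor, consisting of those $a$ for which $\Lambda_c-\sum u_h\infty_h-a$ is an effective class. Since $\operatorname{Pic}^{g-1}(X)(\mathbb F)$ is finite, only finitely many families $(\Theta_c)_c$ occur as $y$ and $S$ vary.

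The divisor $\Lambda_c$ is nonspecial of degree $n+g-1$. Up to a factor in $\mathbb F^*$, the function $D_{c,N}(Q)\prod_j\pi(Q_j)^{-l_c}$ is therefore the determinant of evaluation of $H^0(\Lambda_c)$ at the $Q_j$. Its divisor on $X^n$ is
$$\sum_{i<j}\{Q_i=Q_j\}+\beta^*\Theta_c-\sum_j\operatorname{pr}_j^*\Lambda_c.\tag{6.1}$$
This classical formula holds in every characteristic. Restriction of $H^0(\Lambda_c)$ to the subscheme $\sum Q_j$ computes the cohomology of $\Lambda_c-\sum Q_j$, so its determinant defines $\beta^*\Theta_c$. Passing from that subscheme to the separate points contributes the diagonals.

Put $t_j:=\pi(Q_j)$, and let $\Delta(Q)$ be the product of the $t_i-t_j$ over the pairs $i<j$ with $h(i)=h(j)$. Let $\theta_c$ be a local equation for $\Theta_c$ at $0$. By (6.1),
$$D_{c,N}(Q)=\Delta(Q)\,\theta_c(\beta(Q))\cdot(\text{a unit of }\mathbb F[[t_1,\dots,t_n]]).\tag{6.2}$$
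At the points attached to $S$ we have
$$v(\Delta(Q))=wt(u),\qquad\beta(Q)=z(y_S).$$
If $g=0$, then (3.3) has one term and there is no theta factor. This proves the last assertion. From now on let $g\ge1$.

Fix one class $c_0$ and let $H=|J(\mathbb F_2)|$. The divisors $\Lambda_c-\Lambda_{c_0}$ represent distinct points of $J(\mathbb F_2)$. Since the theta polarization is principal, the divisors $\Theta_c-\Theta_{c_0}$ are pairwise inequivalent, and their classes are killed by $H$. Choose $\kappa_c\in K^*$ and $\rho_c\in\mathbb F(J)^*$ with
$$\operatorname{div}\kappa_c=H(\Lambda_c-\Lambda_{c_0}),\qquad\operatorname{div}\rho_c=H(\Theta_c-\Theta_{c_0}).$$
By (6.1), the rational function
$$\Big(\frac{D_{c,N}(Q)}{D_{c_0,N}(Q)}\Big)^H\prod_j\big(\pi^{-v(\kappa_c)}\kappa_c\big)(Q_j)$$
has the same divisor as $\rho_c\circ\beta$. So the two differ by a factor in $\mathbb F^*$.

At the points attached to $S$, the product over $j$ equals $\langle\mathfrak b_c/\mathfrak b_{c_0}\rangle^{Hy_S}$ up to a factor in $\mathbb F_r^*$. Hence, if $z(y_S)\notin\Theta_{c_0}$, the ratios
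$$R_c:=\frac{\langle\mathfrak b_c\rangle^{y_S}D_{c,N}(Q)}{\langle\mathfrak b_{c_0}\rangle^{y_S}D_{c_0,N}(Q)}$$
satisfy $R_c^H=\gamma_c\rho_c(z(y_S))$ for some $\gamma_c\in\mathbb F^*$.

Now form the polynomial
$$\prod_{(\zeta_c)}\Big(\sum_c\zeta_c\,\chi(\mathfrak b_c)X_c\Big)^H,\tag{6.3}$$
where each $\zeta_c$ runs over the $H$-th roots of unity. It is invariant under multiplying any $X_c$ by such a root, and it is an $H$-th power. So it is a polynomial in the $X_c^H$. Substituting $X_c^H=\gamma_c\rho_c$ gives a rational function $\mathcal N$ on $J$. By Lemma 6.1, $\mathcal N\ne0$.

Only finitely many divisors $\Theta_c$ and functions $\mathcal N$ arise. Let $Z$ be the union of all the $\Theta_c$ and the zero loci of all the $\mathcal N$. Take $m$ from Proposition 5.1. Under our hypotheses $z(y)\notin Z$.

As $S$ exhausts the digits, $z(y_S)$ tends to $z(y)$. So once $S$ contains a suitable $S_1$, the values of $\theta_{c_0}$, $\rho_c$ and $\mathcal N$ at $z(y_S)$ have bounded valuations. Then the $v(R_c)$ are bounded. At $X_c=R_c$, each factor of (6.3) therefore has valuation bounded below, while the whole product has bounded valuation. It follows that $v(\sum_c\chi(\mathfrak b_c)R_c)$ is bounded. The proposition now follows from (3.3) and (6.2). ∎

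## 7. The Newton polygon

**Proof** (of Theorem 1.2). Take $m$ from Proposition 6.2. We assume either that $g=0$ or that $y$ satisfies the hypotheses of that proposition.

Case I: $d=1$. Let $a_1<a_2<\cdots$ be the digits. Put $S=\{a_1,\dots,a_n\}$, so that $y_S=\alpha_n$, where $\alpha_0:=0$. Then $u(S)=n+1$, and its weight is
$$W_n:=\alpha_1+\dots+\alpha_n.$$
Let $N=n_0+n$. By Lemma 3.3, an assignment contributing to $c_N(y)$ takes at least $n$ distinct positive values. So $c_N(y)=0$ if $y$ has fewer than $n$ digits.

Choosing $n$ digits with distinct positive values shows that such an assignment has weight at least $W_n$. If its support is not contained in $S$, we may include a digit at least $a_{n+1}$ among those chosen. Its weight is then at least $W_n+a_{n+1}/2$, a bound which is clear also for $n=0$. Moreover $v(\langle\mathfrak b_c\rangle^{y-\alpha_n}-1)\ge\epsilon a_{n+1}$. Thus, unless $y=\alpha_n$, formula (3.2) gives
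$$v\big(c_N(y)-c_N(\alpha_n)\big)\ge W_n+\epsilon a_{n+1}.\tag{7.1}$$

If $g=0$, Proposition 6.2 now gives $v(c_{n_0+n}(y))=W_n$ whenever $y$ has at least $n$ digits. Since $c_0=1$ and all coefficients are integral, this proves (c).

For (b), let $\Delta_n$ be the value of $\Delta$ at the points attached to $S$. We claim that $c_{n_0+n}(\alpha_n)/\Delta_n$ converges. For large $N$, passing from degree $N$ to degree $N+1$ adds to a basis of $V_c$ one function of sign $1$. Therefore
$$D_{c,N+1}(\infty,Q_1,\dots,Q_{n+1})=t_1\cdots t_{n+1}\,D_{c,N}(Q_1,\dots,Q_{n+1}).$$
The function $\Delta$ satisfies the same identity. By (6.2), $D_{c,N}/\Delta$ is a power series over $\mathbb F$. So moving $Q_{n+1}$ to $\infty$ changes it by a multiple of $t_{n+1}=\pi^{a_{n+1}}$. Since $\langle\mathfrak b_c\rangle^{\alpha_n}$ also converges, the claim follows from (3.3).

By Proposition 6.2 the limit is nonzero. With (7.1), this shows that $v(c_{n_0+n}(y))-W_n$ is constant for large $n$. The differences $W_n-W_{n-1}=\alpha_n$ increase strictly to infinity. So from some point on, the points $(n_0+n,\,v(c_{n_0+n}(y)))$ are exactly the vertices of the Newton polygon. This proves (b), and hence (a) for $d=1$.

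Case II: $d\ge2$. Let $\sigma$, $C$, $u$ and $S$ be as in Proposition 4.4, and put $N=|u|+g+e-1$. Set
$$C':=\min\{C,\ \sigma/15,\ 3\epsilon\sigma/5\}.$$
Every digit outside $S$ is at least $\frac35\sigma$, so $v(\langle\mathfrak b_c\rangle^{y-y_S}-1)\ge C'$. Lemma 3.3 and Proposition 4.4 give
$$v(c_{N'}(y))-\sigma N'\ge wt(u)-\sigma N+C'\qquad(N'\ne N),$$
$$v\big(c_N(y)-c_N(y_S)\big)\ge wt(u)+C'.$$
Suppose that
$$v(c_N(y_S))<wt(u)+C'.\tag{7.2}$$
Then the term of index $N$ strictly dominates $L(x,-y)$ on the circle $v(x)=\sigma$. So no zero has valuation $\sigma$, and exactly $N$ zeros have smaller valuation. By (4.8),
$$\#\{i:v(x_i)<\sigma\}=n_0+\#\{n:\alpha_n<\sigma\}.\tag{7.3}$$

If $g=0$, Proposition 6.2 gives (7.2) however small $C$ is. Thus (7.3) holds for every positive $\sigma$ other than the $\alpha_n$. This proves (c).

For (a), fix $C>\max\{C_0,0\}$. When $\sigma$ is large we have $C'=C$ and $S\supseteq S_1$, so Proposition 6.2 gives (7.2). Hence (7.3) holds for every large $\sigma$ whose distance from each $\alpha_i$ exceeds $C$.

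By Proposition 4.3, an interval of fixed length that is far enough out contains at most $d$ of the $\alpha_i$. So for large $n$ there are $\sigma<\alpha_n<\sigma'$, both within $(2C+1)(d+1)$ of $\alpha_n$, at which (7.3) holds. It follows that $\sigma<v(x_{n_0+n})<\sigma'$, which proves (a). ∎
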